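\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cov}{\mathcal{C}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Prediction intervals with unconditional guarantees in growing dimension: sharp thresholds and the minimax rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coverage of a prediction interval, given the observed data, is a random variable. For a linear model of fixed dimension, Zhang and Politis constructed a bootstrap interval whose conditional coverage tends to $1-\alpha$ and exceeds $1-\alpha$ with a prescribed limiting probability. We consider an arbitrary $n\times p$ design and a new regressor of leverage $h_f$. We show that their interval remains valid if $p=o(\sqrt n)$ and $h_f=o(1/\sqrt n)$, and that it can fail when $p$ is of order $\sqrt n$. A corrected bootstrap, randomized in degenerate cases, is valid whenever $p/n\to0$ and $h_f\to0$. Both conditions are necessary for any method that is to work for all designs. Finally, for errors with a bounded density derivative and a bounded fourth moment, we prove that the minimax error of the conditional coverage under the least favorable design has the exact order $\min\{1,\ n^{-1/2}+h_f+p/(n\log n)+(p/n)^2\}$.
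\end{abstract}

\section{Introduction}
A regression may be fitted to learn about its coefficients, or to predict a response that has not yet been seen. In the second case, uncertainty is reported through a prediction interval. We refer to Stine \cite{stine} and Politis \cite{politis} for bootstrap constructions, and to Vovk et al. \cite{vovk} for conformal ones. A practitioner has only one data set, so the relevant measure of performance is the coverage given that data set. This point of view goes back to the tolerance intervals of Wilks \cite{wilks}.

Suppose that $y=X\beta+\epsilon$, where $X$ is a fixed $n\times p$ matrix of rank $p<n$, and $\epsilon_1,\dots,\epsilon_n$ are i.i.d. with mean zero and distribution function $F$. The future response is $y_f=x_f^T\beta+\varepsilon$, where $\varepsilon\sim F$ is independent of $\epsilon$. A random design that is independent of the errors is covered by conditioning on $X$ and $x_f$. We write $\PP^*$ and $\EE^*$ for probability and expectation given the data, and given the auxiliary randomness of the interval if it has any. The conditional coverage of an interval $\Gamma$ is $\cov(\Gamma)=\PP^*(y_f\in\Gamma)$. The following goal was formulated by Zhang and Politis \cite{ZP}.

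\begin{definition}\label{def}
Fix $0<\alpha,\gamma<1$. A sequence of intervals $\Gamma$ is a $1-\alpha$ prediction interval with $1-\gamma$ unconditional guarantee if
\[
1.\quad \cov(\Gamma)\to_p1-\alpha;\qquad\qquad 2.\quad \PP\left(\cov(\Gamma)\ge1-\alpha\right)\to1-\gamma .
\]
The probability in condition 2 is called the guarantee level.
\end{definition}

Zhang and Politis proved that the residual bootstrap has limiting guarantee level $1/2$, and that their algorithms \textit{RBUG} and \textit{PRBUG} satisfy definition \ref{def}. They assume that $p$ is fixed, that the regressors are bounded, that $X^TX/n$ converges and that the errors have four moments. They leave the case $p\to\infty$ open. Their later paper \cite{ZP2} obtains condition 1 in high dimension for a thresholded ridge estimator, under structural assumptions on $\beta$. Here $\beta$ is unrestricted.

Two other lines of work are close to ours. The first concerns the empirical distribution of residuals. Under conditions on the design, Portnoy \cite{portnoy} and Mammen \cite{mammen} found that it has a bias of order $p/n$. For arbitrary designs with an intercept, Chen and Lockhart \cite{CL} showed that the classical limit theorem holds if $p^3\log^2p/n\to0$. El Karoui and Purdom \cite{EP} showed that the residual bootstrap fails when $p$ is proportional to $n$, and proposed deconvolution as a remedy. The second line concerns coverage in high dimension when it is averaged over a random $x_f$; see Steinberger and Leeb \cite{SL}, Bian and Barber \cite{BB}, Gibbs and Cand\`es \cite{GC}, and Gibbs et al. \cite{GCC}. There a leave-one-out residual has almost the law of the prediction error. This is not so at a given $x_f$, where $F$ itself has to be recovered.

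Put $h=p/n$ and $h_f=x_f^T(X^TX)^{-1}x_f$. This paper makes three contributions.
\begin{itemize}
\item We expand the conditional coverage of \textit{RBUG} and \textit{PRBUG}, assuming only two moments. \textit{RBUG} satisfies definition \ref{def} for every design with $p=o(\sqrt n)$ and $h_f=o(1/\sqrt n)$. With normal errors and $p\gg\sqrt n$, its guarantee level can tend to $0$.
\item We give a corrected algorithm that satisfies definition \ref{def} for every design with $h\to0$ and $h_f\to0$. No method can do so on a larger range of $(h,h_f)$.
\item We determine, up to constants and for all $n$, $p$ and $h_f$, how close to $1-\alpha$ the conditional coverage can be brought under the least favorable design. The answer is
\begin{equation}\label{rate}
r_n=\min\left\{1,\ \frac1{\sqrt n}+h_f+\frac{p}{n\log n}+\frac{p^2}{n^2}\right\}.
\end{equation}
It is attained by an interval whose guarantee level is at least $1-\gamma$ in finite samples.
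\end{itemize}

Section \ref{s2} explains the orders of magnitude in the Gaussian case, and section \ref{s3} lists notation and assumptions. Section \ref{s4} contains the Gaussian approximation, section \ref{s5} the bootstrap intervals, and section \ref{s6} the minimax theorem. Section \ref{s7} compares the expansion with published simulations, and section \ref{s8} concludes. The proofs are in the appendices.

\section{An intuitive illustration in the Gaussian case}\label{s2}
This section is heuristic and is not used in the proofs. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and put $z_u=\Phi^{-1}(u)$ and $z=z_{1-\alpha/2}$. Suppose that the errors are standard normal and that all observations have leverage $h$. A fitted residual then has variance $1-h$, so it falls in $[-z,z]$ with probability
\[
2\Phi\left(z/\sqrt{1-h}\right)-1\approx1-\alpha+z\varphi(z)h .
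\]
A predictive (leave-one-out) residual has variance $1/(1-h)$, and its bias has the opposite sign. The guarantee level is decided by fluctuations of order $n^{-1/2}$. The bias therefore matters once $p$ is of order $\sqrt n$.

Part of the bias can be removed. A predictive residual is the true error plus independent noise of variance about $h$. The noise multiplies the component of $F$ at frequency $t$ by about $e^{-ht^2/2}$, so that component stays visible up to $t^2\approx h^{-1}\log n$. If $F''$ is bounded, the higher frequencies contribute $t^{-2}\approx h/\log n$. This is the third term of \eqref{rate}. The fourth term has a different origin: the law of the noise depends on $F$, and frequencies beyond $1/h$ need not be identifiable at all.

\section{Preliminary notions}\label{s3}
The design, $x_f$, $\beta$ and $p$ may depend on $n$. Let $x_i^T$ be the rows of $X$, let $\wh\beta$ be the least squares estimator, and put
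\[
H=X(X^TX)^{-1}X^T,\quad h_i=H_{ii},\quad a=X(X^TX)^{-1}x_f,\quad \Delta=x_f^T(\wh\beta-\beta)=a^T\epsilon .
\]
Then $\sum_ih_i=\sum_{i,j}H_{ij}^2=p$ and $\|a\|^2=h_f$. We resample from $\tau_i=(1-h_i)^{\nu-1}(y_i-x_i^T\wh\beta)$, $i\in I$, under one of three schemes:
\begin{itemize}
\item \emph{Fitted residuals:} $\nu=1$ and $I=\{1,\dots,n\}$.
\item \emph{Predictive residuals:} $\nu=0$ and $I=\{1,\dots,n\}$. For this scheme only, we assume $\max_ih_i\le1/2$.
\item \emph{Trimmed predictive residuals:} $\nu=0$ and $I=\{i:h_i\le\sqrt h\}$. At most $n\sqrt h$ indices are discarded.
\end{itemize}
Let $N=|I|$, and let $\bar\tau$ and $\bar h$ be the averages of $\tau_i$ and $h_i$ over $I$. Let $\wh F$ be the empirical distribution function of $\tau_i-\bar\tau$, $i\in I$. Its left limit is $\wh F^-$ and its variance is $\wh\sigma^2$. We define
\[
Q(x,t)=F(x+t)-F(-x+t),\qquad \wh Q(x,t)=\wh F(x+t)-\wh F^-(-x+t).
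\]
Thus the interval $x_f^T\wh\beta\pm x$ has conditional coverage $Q(x,\Delta)$. Sections \ref{s4} and \ref{s5} use the following assumptions.
\begin{enumerate}
\item $F$ is fixed, has mean zero and variance $\sigma^2<\infty$, and has a positive density $f$ whose derivative is bounded and continuous.
\item $h\to0$ and $h_f\to0$.
\item $\rho_n\to0$ is a sequence with $\rho_n\ge n^{-1/2}+h+h_f$ and $\sum_{i\in I}h_i^2=o(n\rho_n)$.
\end{enumerate}

\begin{remark}\label{rem1}
The last requirement in assumption 3 is automatic if $h=o(\rho_n)$, and so if $p=o(\sqrt n)$. It is also automatic if $\max_{i\in I}h_i\to0$, and so for trimmed residuals.
\end{remark}

For $x>0$ we put
\begin{gather*}
A(x)=f(x)-f(-x),\qquad B(x)=\tfrac12\{f'(x)-f'(-x)\},\qquad D(x)=f(x)+f(-x),\\
\psi_x(e)=\one_{|e|\le x}-Q(x,0)+A(x)e,\qquad \bar\psi_x=\frac1n\sum_{i=1}^n\psi_x(\epsilon_i),\\
T_n(x)=A(x)\Delta+B(x)\Delta^2-\bar\psi_x,\qquad \mu_n(x)=\nu xD(x)\bar h+\sigma^2B(x)(\bar h+h_f).
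\end{gather*}
The $u$ quantile of a distribution function $G$ is $\inf\{x:G(x)\ge u\}$. The letter $C$ denotes constants that may change from line to line.

\section{Gaussian approximation for an arbitrary design}\label{s4}
Draw $e_1^*,\dots,e_n^*,\varepsilon^*$ independently from $\wh F$. The bootstrap distribution of the absolute prediction error is
\[
G^*(x)=\PP^*(|\varepsilon^*-a^Te^*|\le x)=\EE^*\wh Q(x,a^Te^*),
\]
and we denote its $u$ quantile by $c_u^*$. As in \cite{ZP}, we work with exact bootstrap quantiles and study the error $\mathcal S(x)=\sqrt n\{Q(x,\Delta)-G^*(x)\}$.

\begin{theorem}\label{t1}
Let $0<r<s<\infty$. Under assumptions 1 to 3, for every sequence $x=x_n\in[r,s]$,
\begin{equation}\label{exp}
\mathcal S(x)/\sqrt n=T_n(x)-\mu_n(x)+o_p(\rho_n).
\end{equation}
In particular, suppose that assumption 1 holds, $p=o(\sqrt n)$, $h_f=o(1/\sqrt n)$ and $\max_ia_i^2=o(h_f+1/n)$. Then, with $\mathcal U_n(x)=n\Var\{A(x)\Delta-\bar\psi_x\}$,
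\begin{equation}\label{gauss}
\sup_{x\in[r,s]}\sup_{t\in\R}\left|\PP(\mathcal S(x)\le t)-\Phi\left(t/\sqrt{\mathcal U_n(x)}\right)\right|\to0 .
\end{equation}
\end{theorem}

Under the assumptions of \cite{ZP}, \eqref{gauss} is the approximation of $\mathcal S$ in their theorem 1. The form of the residual bias in $\mu_n$ is known from \cite{portnoy,mammen}. What is new is that it holds under assumption 3 alone. When $p=o(\sqrt n)$ no condition on the design remains. This goes beyond the range of \cite{CL}, although our expansion of $\wh F$ (lemma \ref{l2}) is local in $x$ and theirs is global.

\section{Bootstrap prediction intervals with unconditional guarantee}\label{s5}
The following algorithm contains the two procedures of \cite{ZP}, together with a corrected one that we call \textit{CBUG}.

\begin{algorithm}[\textit{RBUG}, \textit{PRBUG} and \textit{CBUG}]\ 

\textbf{Input:} $X,y,x_f,\alpha,\gamma$ and a fixed $\eta\ge0$. \textit{RBUG} uses fitted residuals and \textit{PRBUG} uses predictive residuals, both with $\eta=0$. \textit{CBUG} uses trimmed predictive residuals.

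1) Compute $c^*=c^*_{1-\alpha}$.

2) Let $Z,Z^*$ be independent standard normal variables, independent of everything else. Let $d^*$ be the $1-\gamma$ quantile, under $\PP^*$, of $-W^*$, where $\bar e^*=n^{-1}\sum_ie_i^*$ and
\[
W^*=\wh Q(c^*,a^Te^*-\bar e^*)-\frac1n\sum_{i=1}^n\one_{|e_i^*|\le c^*}+\eta(h+h_f)Z^* .
\]

3) For \textit{RBUG} and \textit{PRBUG}, put $\wh\mu=0$. For \textit{CBUG}, put $\wh t=\wh\sigma(\bar h+h_f)^{1/2}$ and
\[
\wh\mu=\tfrac12\wh Q(c^*,\wh t\,)+\tfrac12\wh Q(c^*,-\wh t\,)-\wh Q(c^*,0).
\]

4) Output $\Gamma=x_f^T\wh\beta\pm c^*_u$, where $u=1-\alpha+d^*+\wh\mu+\eta(h+h_f)Z$.
\end{algorithm}

Step 3 estimates the effect of noise by adding more noise, as in Cook and Stefanski \cite{CS}; see also Jochmans and Weidner \cite{JW}.

Define $c$ by $Q(c,0)=1-\alpha$. In this section $A,B,D,T_n,\mu_n$ are evaluated at $c$. We put
\[
s_n=n^{-1/2}+|A|\sqrt{h_f}+|B|h_f,\qquad \rho_n=n^{-1/2}+h+h_f+|A|\sqrt{h_f},\qquad W_n=T_n+\eta(h+h_f)Z,
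\]
and let $q_n$ be the $\gamma$ quantile of $W_n$. The number $s_n$ is the order of the fluctuations of $T_n$.

\begin{theorem}\label{t2}
Under assumptions 1 to 3, \textit{RBUG} and \textit{PRBUG} satisfy
\begin{equation}\label{cov2}
\cov(\Gamma)-(1-\alpha)=T_n-q_n-\mu_n+o_p(\rho_n).
\end{equation}
Moreover, under assumptions 1 and 2, the following hold.

(a) If $h+h_f=o(s_n)$, both algorithms satisfy definition \ref{def}. This is the case whenever $p=o(\sqrt n)$ and $h_f=o(1/\sqrt n)$.

(b) If assumption 3 holds and $h+h_f=O(s_n)$, each algorithm satisfies definition \ref{def} if and only if its $\mu_n$ is $o(s_n)$.

(c) Suppose that the errors are normal, $\max_ih_i\to0$, $h_f=o(1/\sqrt n)$ and $p/\sqrt n\to\kappa\in[0,\infty]$. Then the guarantee level tends to
\begin{equation}\label{normal}
\Phi\left(z_{1-\gamma}\mp\frac{\kappa z\varphi(z)}{\sqrt{\alpha(1-\alpha)}}\right),
\end{equation}
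with the minus sign for \textit{RBUG} and the plus sign for \textit{PRBUG}. For the unadjusted interval $x_f^T\wh\beta\pm c^*_{1-\alpha}$, replace $z_{1-\gamma}$ by $0$.
\end{theorem}

Part (a) contains theorem 2 and corollary 2 of \cite{ZP}. Part (c) shows that the range $p=o(\sqrt n)$ cannot be enlarged without further conditions. The correction removes the term $\mu_n$ and the need for assumption 3.

\begin{theorem}\label{t3}
Under assumptions 1 and 2, \textit{CBUG} satisfies
\begin{equation}\label{cov3}
\cov(\Gamma)-(1-\alpha)=W_n-q_n+o_p(\rho_n).
\end{equation}
It satisfies definition \ref{def} for every fixed $\eta>0$. It also does so for $\eta=0$ if $h+h_f=O(s_n)$, and in particular if $(A,B)\ne(0,0)$ and $h=O(h_f)$.
\end{theorem}

\begin{remark}
The condition $h=O(h_f)$ describes a typical new regressor, since $h$ is the average leverage of $x_1,\dots,x_n$. Every normal law has $B\neq0$. In such cases \textit{CBUG} works for all $p=o(n)$ without randomization. When $s_n$ is of smaller order than $h+h_f$, the remainder in \eqref{cov3} may dominate $T_n$, and we prove the exact level only for $\eta>0$. Randomization by itself is an easy way to reach a prescribed level. The content of \eqref{cov3} is that an arbitrarily small multiple of $h+h_f$ is enough.
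\end{remark}

\section{The best attainable conditional coverage}\label{s6}
We now allow any interval computed from the data. For $K\ge1$, let $\mathcal F_K$ be the set of twice continuously differentiable distribution functions with mean zero, $\sup|F''|\le K$ and $\int x^4dF\le K$. The smoothness and moment requirements are those of \cite{ZP}. Recall $r_n$ from \eqref{rate}.

\begin{theorem}\label{t4}
There is an absolute constant $K_0$ such that the following hold for all $K\ge K_0$, $0<\alpha,\gamma<1$ and $n>p\ge1$.

(a) For every $X$ and $x_f$ there is a non-randomized interval $\Gamma$ such that
\[
\inf_{\beta\in\R^p}\ \inf_{F\in\mathcal F_K}\PP\left(1-\alpha\le\cov(\Gamma)\le1-\alpha+C_1r_n\right)\ge1-\gamma ,
\]
where $C_1$ depends only on $K$ and $\gamma$.

(b) For every $\ell\ge0$ there are $X$ and $x_f$ with $h_f=\ell$ such that every interval $\Gamma$, randomized or not, satisfies
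\[
\sup_{\beta\in\R^p}\ \sup_{F\in\mathcal F_K}\PP\left(|\cov(\Gamma)-(1-\alpha)|\ge c_1r_n\right)\ge1/10 ,
\]
where $c_1>0$ depends only on $\alpha$.
\end{theorem}

\begin{corollary}\label{c1}
Assumption 2 is necessary already for condition 1 of definition \ref{def}, in the following sense.

(a) If $h_f\not\to0$, then for any designs, every sequence of intervals violates condition 1 under standard normal errors for some sequence of $\beta$.

(b) If $p/n\not\to0$, there are designs with $h_f=1/n$, and five fixed laws satisfying assumption 1, such that every sequence of intervals violates condition 1 for one of these laws and some sequence of $\beta$.
\end{corollary}

\begin{remark}
The terms $n^{-1/2}$ and $h_f$ are lower bounds for every design. The term $p/(n\log n)$ arises for a uniformly random column space, and the term $(p/n)^2$ for a one-way layout. By theorem \ref{t4}, the coverage error $n^{-1/2}$ is attainable for all designs exactly when $p=O(\sqrt n\log n)$ and $h_f=O(1/\sqrt n)$. The optimal interval is not symmetric. It has equal estimated density at its two ends, which replaces the term $|A|\sqrt{h_f}$ of section \ref{s5} by $h_f$.
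\end{remark}

The upper bound uses a deconvolution kernel, and logarithmic rates are familiar from deconvolution with a known Gaussian noise; see Carroll and Hall \cite{CH} and Fan \cite{fan}. In our problem the noise variables are mutually dependent and not identically distributed, and their laws depend on the unknown $F$.

\section{Numerical comparison}\label{s7}
We ran no new simulations, but the expansion can be compared with table 2 of \cite{ZP}. That experiment has $p=15$ and $\alpha=0.05$. For normal errors and the unadjusted intervals, \eqref{normal} suggests the guarantee levels $\Phi(\mp0.526\,p/\sqrt n)$. This ignores the mean-zero term $B(\Delta^2-\sigma^2h_f)$. The fixed-$p$ limit is $50\%$ in every column, and the formula accounts for most of the reported departure from it.
\begin{center}
\begin{tabular}{llcccc}
\hline\hline
Residuals & & $n=100$ & $n=400$ & $n=800$ & $n=1600$\\ \hline
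Fitted & reported in \cite{ZP} & 19.3\% & 34.4\% & 42.4\% & 44.3\%\\
 & formula & 21.5\% & 34.7\% & 39.0\% & 42.2\%\\ \hline
Predictive & reported in \cite{ZP} & 80.2\% & 64.5\% & 60.8\% & 55.3\%\\
 & formula & 78.5\% & 65.3\% & 61.0\% & 57.8\%\\ \hline\hline
\end{tabular}
\end{center}

\section{Conclusion}\label{s8}
An unconditional guarantee with conditional validity is available for all designs precisely when $p/n\to0$ and $h_f\to0$. The bootstrap of \cite{ZP} is valid for $p=o(\sqrt n)$ and $h_f=o(1/\sqrt n)$, a corrected bootstrap covers the whole range, and \eqref{rate} is the optimal error of the conditional coverage.

The interval in theorem \ref{t4}(a) is a theoretical construction. It depends on $K$, we give no efficient algorithm for it, and its guarantee level is bounded below by $1-\gamma$ without being asymptotically equal to it. We do not know whether a single practical procedure can have both the optimal rate and the exact level.

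\appendix
\section{Proof of theorem \ref{t1}}\label{A}
In appendices \ref{A} and \ref{B}, constants may depend on $F$, and $\rho=\rho_n$. For $\delta>0$ we can write $\epsilon_i=\epsilon_i'+\epsilon_i''$, where both parts are centered functions of $\epsilon_i$, the first is bounded, and $\EE\epsilon_i''^2\le\delta$. Let $\omega$ be bounded and nondecreasing with $\omega(0+)=0$. For $V=b^T\epsilon$ we have
\[
\EE V^2\omega(|V|)\le C\delta\|b\|^2+2\{\EE(b^T\epsilon')^4\,\EE\omega^2(|V|)\}^{1/2}.
\]
Hence, uniformly in $b$,
\begin{equation}\label{UI}
\EE V^2\omega(|V|)=o(\|b\|^2)\quad\text{as }\|b\|\to0 .
\end{equation}
We apply this with $\omega(t)=\sup\{|f'(x+s)-f'(x)|:|x|\le R,\ |s|\le t\}$, for a large fixed $R$. Put $\zeta(e,t)=\one_{e\le t}-F(t)$. The first lemma shows that the covariance between two residual indicators is quadratic in their interaction.

\begin{lemma}\label{l1}
If $s_1,s_2\in\R$ and $|b_1|,|b_2|\le b\le1/2$, then
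\[
|\EE\,\zeta(\epsilon_1,s_1+b_1\epsilon_2)\zeta(\epsilon_2,s_2+b_2\epsilon_1)|\le Cb^2(1+s_1^2+s_2^2).
\]
\end{lemma}
\begin{proof}
Call the two factors $\zeta_1,\zeta_2$, and put $\zeta_i^0=\zeta(\epsilon_i,s_i)$. Since $\EE(\zeta_1|\epsilon_2)=\EE(\zeta_2|\epsilon_1)=0$, we have $\EE\zeta_1\zeta_2=\EE(\zeta_1-\zeta_1^0)(\zeta_2-\zeta_2^0)$. Also $|\zeta_1-\zeta_1^0|\le\one_{E_1}+Cb|\epsilon_2|$, where $E_1=\{|\epsilon_1-s_1|\le b|\epsilon_2|\}$, and symmetrically for the second factor.

On $E_1\cap E_2$ we have $|\epsilon_1|+|\epsilon_2|\le2(|s_1|+|s_2|)$, so each $\epsilon_i$ is within $2b(|s_1|+|s_2|)$ of $s_i$. As $f$ is bounded, $\PP(E_1\cap E_2)\le Cb^2(s_1^2+s_2^2)$. Next, $b\EE|\epsilon_1|\one_{E_1}\le Cb^2\EE(|s_1|+|\epsilon_2|)|\epsilon_2|$, and symmetrically. The remaining product has expectation at most $Cb^2$.
\end{proof}

Let $F_n$ be the empirical distribution function of the errors, and $\bar\epsilon$ their mean. Put $m(x)=\nu xf(x)+\sigma^2f'(x)/2$.

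\begin{lemma}\label{l2}
Suppose assumptions 1 to 3 hold, and $x_0$ is a bounded sequence. Put $Y=F_n(x_0)-F(x_0)+f(x_0)\bar\epsilon+\bar hm(x_0)$. Then
\[
\sup_{u\in\R}\frac{|\wh F(x_0+u)-F(x_0+u)-Y|}{\rho+u^2}\to_p0 ,
\]
and the same is true of $\wh F^-$.
\end{lemma}
\begin{proof}
Let $I_0=\{i\in I:h_i\le1/10\}$. Then $|I\setminus I_0|\le100\sum_Ih_i^2=o(n\rho)$, and $|I_0|/n\to1$. For $i\in I_0$, put $b_{ii}=0$ and $b_{ij}=H_{ij}/(1-h_i)$ for $j\neq i$, and define
\[
V_i=\sum_jb_{ij}\epsilon_j,\qquad v_i=\sum_jb_{ij}^2=\frac{h_i}{1-h_i},\qquad t_i(x)=(1+\nu v_i)x+V_i .
\]
Then $\epsilon_i-V_i=(1+v_i)(y_i-x_i^T\wh\beta)$, and $\tau_i\le x$ if and only if $\epsilon_i\le t_i(x)$. The matrix $(b_{ij})$ has operator norm at most $2$, so $\bar V=N^{-1}\sum_{I_0}V_i=O_p(n^{-1/2})$. Also $N^{-1}\sum_{I_0}v_i=\bar h+o(\rho)$. Let $\wt F$ be the empirical distribution function of the uncentered $\tau_i$. Uniformly in $x$,
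\begin{equation}\label{dec}
\wt F(x)=\frac1N\sum_{I_0}F(t_i(x))+\frac1N\sum_{I_0}\zeta(\epsilon_i,t_i(x))+o(\rho).
\end{equation}

\emph{Step 1: the first sum.} For $|x|\le R$,
\[
F(t_i(x))=F(x)+f(x)(V_i+\nu v_ix)+\tfrac12f'(x)V_i^2+O\{V_i^2\omega(|V_i|)+v_i|V_i|+v_i^2\}.
\]
By \eqref{UI}, the remainder has expectation at most $h_i\omega_1(h_i)$, for a bounded nondecreasing $\omega_1$ with $\omega_1(0+)=0$. For each $\delta>0$, the sum of these bounds is at most $p\omega_1(\delta)+C\delta^{-1}\sum_Ih_i^2$. It is therefore $o(n\rho)$.

Next, $\sum V_i^2=\epsilon^TM\epsilon$, where $M$ is positive semidefinite, $\mathrm{tr}\,M=\sum v_i\le2p$ and $\mathrm{tr}\,M^2\le8p$. We have $\Var(\epsilon'^TM\epsilon')\le C_\delta p$ and $\EE\epsilon''^TM\epsilon''\le2\delta p$. The Cauchy--Schwarz inequality gives $\EE|\sum V_i^2-\sigma^2\sum v_i|\le C\sqrt\delta\,p+C_\delta\sqrt p$, so this expectation is also $o(n\rho)$.

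The first term of \eqref{dec} is thus $F(x)+f(x)\bar V+\bar hm(x)+o_p(\rho)$. Fix $U\ge1$, and let $x=x_0+u$ with $|u|\le U+1$. Replacing $f(x)$ and $m(x)$ by $f(x_0)$ and $m(x_0)$ costs $o_p(\rho+u^2)$ uniformly. Indeed, $|u|n^{-1/2}\le\sqrt\rho(\rho+u^2)$, $\bar h=O(\rho)$, and $m$ is uniformly continuous on compact sets.

\emph{Step 2: the second sum.} We use a block decomposition like those in the analysis of stable algorithms \cite{BKZ}. Fix an integer $k$. By averaging over random partitions, we can split $\{1,\dots,n\}$ into $k$ blocks so that the sum of $b_{ij}^2$ over pairs in a common block is at most $2p/k$. Obtain $t_i^\circ(x)$ from $t_i(x)$ by deleting the terms $b_{ij}\epsilon_j$ with $j$ in the block of $i$. Put
\[
R_1=\sum_{I_0}\{\zeta(\epsilon_i,t_i(x))-\zeta(\epsilon_i,t_i^\circ(x))\},\qquad
R_2=\sum_{I_0}\{\zeta(\epsilon_i,t_i^\circ(x))-\zeta(\epsilon_i,x_0)\}.
\]
The diagonal terms of $\EE R_1^2$ sum to at most $C\sum\EE|t_i-t_i^\circ|\le C\sqrt{np/k}$. For $i\ne j$, condition on the other errors and apply lemma \ref{l1}, with $b=\frac{10}9|H_{ij}|\le\frac19$, to each of the four products. The $(i,j)$ term is then at most $CH_{ij}^2$ in absolute value. Hence
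\[
\EE R_1^2\le Cn(\sqrt{h/k}+h).
\]
Given the errors outside a block, the terms of $R_2$ in that block are independent, centered and bounded by $1$. Their variances sum to at most $\Sigma=C\sum_{I_0}|t_i^\circ(x)-x_0|$, so the conditional fourth moment of their sum is at most $3\Sigma^2+\Sigma$. Since $\EE\Sigma^2\le Cn^2(u^2+h)$, we get $\EE R_2^4\le Ck^4n^2(\rho+u^2)$.

Fix a small $\delta>0$, and cover $[-U,U]$ by the grid $u_0=0$, $u_{j+1}=u_j+\delta(\rho+u_j^2)$, $u_{-j}=-u_j$. Counting over the dyadic ranges of $|u|/\sqrt\rho$ shows that the grid has at most $C_\delta\rho^{-1/2}$ points. Recall that $n\rho^2\ge1$ and $h\le\rho$. By Markov's inequality, the probability that $|R_1|+|R_2|>\delta n(\rho+u_j^2)$ at some grid point is at most
\[
C_\delta\rho^{-1/2}\left(\frac{\sqrt{h/k}+h}{n\rho^2}+\frac{k^4}{n^2\rho^3}\right)\le C_\delta\left(k^{-1/2}+k^4\sqrt\rho\right).
\]
Moreover, $N^{-1}\sum_{I_0}\zeta(\epsilon_i,x_0)=F_n(x_0)-F(x_0)+o_p(n^{-1/2})$.

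\emph{Step 3: monotonicity.} Put $\wt Y=Y+f(x_0)(\bar V-\bar\epsilon)$. Since $k$ is arbitrary, steps 1 and 2 show that, with probability tending to one, $|\wt F(x_0+u)-F(x_0+u)-\wt Y|\le2\delta(\rho+u^2)$ at all grid points. Between neighboring grid points, $F$ changes by at most $C\delta(\rho+u^2)$, and $\rho+u^2$ changes by at most a factor of $3$. As $\wt F$ is monotone, the bound extends to $|u|\le U$ with $C\delta$ in place of $2\delta$. For $|u|>U$, the ratio to $\rho+u^2$ is at most $(1+|\wt Y|)/U^2$. Letting $\delta\to0$ and then $U\to\infty$ proves the lemma with $(\wt F,\wt Y)$ in place of $(\wh F,Y)$.

\emph{Step 4: centering.} We have $N(\bar\tau+\bar V)-\sum_{I_0}\epsilon_i=w^T(\epsilon-H\epsilon)$, where $w_i=-\nu v_i$ on $I_0$, $|w_i|\le2$ on $I\setminus I_0$, and $w_i=0$ elsewhere. Since $\|w\|^2=o(n)$, it follows that $\bar\tau+\bar V=\bar\epsilon+o_p(n^{-1/2})$. Now $\wh F(x)=\wt F(x+\bar\tau)$, and
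\[
F(x_0+u+\bar\tau)=F(x_0+u)+f(x_0)\bar\tau+o_p(\rho+u^2).
\]
This proves the claim for $\wh F$. The claim for $\wh F^-$ follows by taking left limits.
\end{proof}

\begin{proof}[Proof of theorem \ref{t1}]
We have $\EE(\tau_i-\epsilon_i)^2\le2\sigma^2h_i$ for $i\in I$, and $\bar\tau\to_p0$. The empirical law of an i.i.d. sample converges in the quadratic Wasserstein distance when the variance is finite; see Bickel and Freedman \cite{BF}. Hence that distance between $\wh F$ and $F$ is $o_p(1)$, and $\wh\sigma\to_p\sigma$. Given the data, we may therefore take i.i.d. pairs $(e_i^*,e_i^\dagger)$ with $e_i^*\sim\wh F$, $e_i^\dagger\sim F$ and $\EE^*(e_1^*-e_1^\dagger)^2=o_p(1)$. Both coordinates are centered. So $\Delta^*=a^Te^*$ and $\Delta^\dagger=a^Te^\dagger$ satisfy
\begin{equation}\label{couple}
\EE^*(\Delta^*-\Delta^\dagger)^2=o_p(h_f),\qquad \EE^*(\bar e^*-\bar e^\dagger)^2=o_p(1/n).
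\end{equation}
The inequality $t^2\omega(|t|)\le4t'^2\omega(2|t'|)+C(t-t')^2$, with \eqref{UI} and \eqref{couple}, gives $\EE^*\Delta^{*2}\omega(|\Delta^*|)=o_p(h_f)$.

Apply Taylor's theorem, and lemma \ref{l2} at $x_0=\pm x$. For each fixed $M$, uniformly in $|u|\le M\rho$ and $t\in\R$,
\begin{align}
Q(x+u,t)&=Q(x,0)+Du+At+Bt^2+O(t^2\omega(|t|))+o(\rho+t^2),\label{Q}\\
\wh Q(x+u,t)&=Q(x+u,t)+\bar\psi_x+\bar h(\nu xD+\sigma^2B)+o_p(\rho+t^2).\label{Qhat}
\end{align}
Here $A,B,D$ are evaluated at $x$. Put $t=\Delta^*$ and take $\EE^*$. Since $\EE^*\Delta^*=0$ and $\EE^*\Delta^{*2}=\wh\sigma^2h_f$, we obtain, uniformly in $|u|\le M\rho$,
\begin{equation}\label{G}
G^*(x+u)=Q(x,0)+Du+\bar\psi_x+\mu_n(x)+o_p(\rho).
\end{equation}
Subtracting \eqref{G} from \eqref{Q}, with $u=0$ and $t=\Delta$, proves \eqref{exp}.

For \eqref{gauss}, take $\rho=n^{-1/2}+h+h_f\sim n^{-1/2}$ and any sequence $x\in[r,s]$. Then $\mathcal S(x)=\sqrt n(A\Delta-\bar\psi_x)+o_p(1)$. Write $\psi_x(e)=\theta e+\psi_x^0(e)$, with $\psi_x^0(\epsilon_1)$ uncorrelated with $\epsilon_1$. An indicator is not an affine function, so $\Var\,\psi_x^0(\epsilon_1)$ is positive. It is also continuous in $x$. With $w_i=\sqrt nAa_i-\theta/\sqrt n$,
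\[
\sqrt n(A\Delta-\bar\psi_x)=\sum_iw_i\epsilon_i-n^{-1/2}\sum_i\psi_x^0(\epsilon_i).
\]
Its variance is $\mathcal U_n=\sigma^2\|w\|^2+\Var\,\psi_x^0(\epsilon_1)\ge(1+nA^2h_f)/C$. Thus $\max w_i^2=o(\mathcal U_n)$, and Lindeberg's theorem applies. Since the sequence $x$ was arbitrary, \eqref{gauss} follows.
\end{proof}

\section{Proofs of the theorems in section \ref{s5}}\label{B}
Put $s_n'=s_n+\eta(h+h_f)$, so that $s_n'=O(\rho)$. The variable $\Delta$ need not be asymptotically normal, and the next lemma takes the place of a central limit theorem.

\begin{lemma}\label{l3}
Every subsequence has a further subsequence along which $W_n/s_n'$ converges in law to a variable $W$ that has no atoms and whose support is an interval.
\end{lemma}
\begin{proof}
Write $\Delta=\sqrt{h_f}\,U_n$, where $U_n=\sum\bar a_i\epsilon_i$ and $\|\bar a\|=1$. Relabel so that $|\bar a_i|$ is nonincreasing. Along a subsequence, $\bar a_i\to a_i^\infty$ for every $i$. Choose $k_n\to\infty$ with $k_n=o(n)$ and $\sum_{i\le k_n}(\bar a_i-a_i^\infty)^2\to0$. The remaining coefficients are at most $k_n^{-1/2}$ in absolute value, so Lindeberg's theorem applies to the terms with $i>k_n$. Along a further subsequence,
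\[
\left(U_n,\ \sqrt n\,\bar\epsilon,\ n^{-1/2}\textstyle\sum_i\psi_c^0(\epsilon_i)\right)\to(U,V,V_0)\quad\text{in law}.
\]
Here $V_0$ is a nondegenerate normal variable independent of $(U,V)$. The variable $U$ has variance $\sigma^2$, and is the sum of $\sum a_i^\infty\epsilon_i$ and an independent, possibly degenerate, normal variable. It therefore has a positive density.

Passing to one more subsequence, we get $W=\lambda_1U+\lambda_2U^2-\lambda_3(\theta V+V_0)+\lambda_4Z$ with $\sum|\lambda_j|=1$. If $\lambda_3$ or $\lambda_4$ is nonzero, $W$ has an independent normal summand. Otherwise it is a nonconstant polynomial in $U$. The claim holds in both cases.
\end{proof}

\begin{proof}[Proof of theorems \ref{t2} and \ref{t3}]
Assumption 3 holds for \textit{CBUG} by remark \ref{rem1}. Take $x=c$ in \eqref{Q}--\eqref{G}. Since $G^*$ is monotone and $D>0$, any random $\upsilon=O_p(\rho)$ satisfies
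\[
c^*_{1-\alpha+\upsilon}=c+(\upsilon-\bar\psi_c-\mu_n)/D+o_p(\rho).
\]
Inserting this in \eqref{Q} gives
\begin{equation}\label{level}
Q(c^*_{1-\alpha+\upsilon},\Delta)=1-\alpha+\upsilon+T_n-\mu_n+o_p(\rho).
\end{equation}
In particular $c^*=c+O_p(\rho)$. By \eqref{Q} and \eqref{Qhat}, any random $t=O_p(\sqrt\rho)$ satisfies
\begin{equation}\label{incr}
\wh Q(c^*,t)-\wh Q(c^*,0)=At+Bt^2+o_p(\rho).
\end{equation}
Taking $t=\pm\wh t$ shows that $\wh\mu=B\wh t^{\,2}+o_p(\rho)=\mu_n+o_p(\rho)$ for \textit{CBUG}.

Next take $t=\Delta^*-\bar e^*$. By \eqref{couple}, and because $\rho\ge|A|\sqrt{h_f}$, the right side of \eqref{incr} equals $A(\Delta^\dagger-\bar e^\dagger)+B\Delta^{\dagger2}+o_p(\rho)$. The difference between
\[
\frac1n\sum_i\{\one_{|e_i^*|\le c^*}-\wh Q(c^*,0)\}\quad\text{and}\quad\frac1n\sum_i\{\one_{|e_i^\dagger|\le c}-(1-\alpha)\}
\]
is conditionally centered. Its conditional variance is at most $n^{-1}\PP^*(\one_{|e_1^*|\le c^*}\neq\one_{|e_1^\dagger|\le c})=o_p(1/n)$. Hence $W^*=W_n^\dagger+o_p(\rho)$, where $W_n^\dagger$ is $W_n$ computed from $(e^\dagger,Z^*)$. Given the data, $W_n^\dagger$ has exactly the law of $W_n$.

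So for each small $\delta>0$, with probability tending to one, $-d^*$ is within $\delta\rho$ of the interval between the $\gamma-\delta$ and $\gamma+\delta$ quantiles of $W_n$. By lemma \ref{l3}, the length of this interval divided by $s_n'$ tends to zero as $n\to\infty$ and then $\delta\to0$. Thus $d^*=-q_n+o_p(\rho)$. Now \eqref{level}, with $\upsilon=d^*+\wh\mu+\eta(h+h_f)Z$, gives \eqref{cov2} and \eqref{cov3}. Condition 1 of definition \ref{def} follows.

For condition 2, suppose that $\rho=O(s_n')$. Let $\mu_n'$ equal $\mu_n$ for \textit{RBUG} and \textit{PRBUG}, and $0$ for \textit{CBUG}. Consider a subsequence as in lemma \ref{l3} along which $\mu_n'/s_n'\to\mu$. Then $q_n/s_n'$ tends to the unique $\gamma$ quantile $q$ of $W$, and the guarantee level tends to $\PP(W\ge q+\mu)$. This equals $1-\gamma$ if and only if $\mu=0$. Theorem \ref{t3} and theorem \ref{t2}(b) follow. So does theorem \ref{t2}(a), by remark \ref{rem1} and the bound $\mu_n=O(h+h_f)$.

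For normal errors, $A=0$, $cD=2z\varphi(z)$ and $\sigma^2B=-z\varphi(z)$. Therefore $\mu_n=z\varphi(z)\{(2\nu-1)h-h_f\}$. Under the conditions of theorem \ref{t2}(c), $\sqrt nT_n\to N(0,\alpha(1-\alpha))$ in law. If $\kappa<\infty$, \eqref{cov2} gives \eqref{normal}. If $\kappa=\infty$, the term $\mu_n$ dominates the right side of \eqref{cov2}, with the same conclusion. For the unadjusted interval, use \eqref{level} with $\upsilon=0$.
\end{proof}

\section{Proof of theorem \ref{t4}(a)}\label{C}
In this appendix, constants depend only on $K$. Every $F\in\mathcal F_K$ has $\sigma^2\le\sqrt K$ and $f\le\sqrt K$. The main task is to estimate $F$.

\begin{lemma}\label{l4}
For every design there is an estimator $\check F$, with values in a countable subset of $\mathcal F_K$, such that for all $\beta$ and all $F\in\mathcal F_K$,
\[
\EE\|\check F-F\|_\infty\le C\left(n^{-1/2}+h/\log n+h^2\right).
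\]
\end{lemma}

We use two published results.
\begin{itemize}
\item Cohen et al. \cite[lemma 1]{cohen}: for any matrix with $p$ columns and any $\delta>0$, the rows can be multiplied by weights in $[0,1]$, at most $p/\delta$ of them different from $1$, so that all leverages of the new matrix are at most $\delta$.
\item Marcus et al. \cite[corollary 1.5]{MSS}: if $\sum u_iu_i^T=\mathrm{Id}$ and $\|u_i\|^2\le\delta$, the indices can be split into $S_1,S_2$ with $\|\sum_{S_j}u_iu_i^T\|\le(2^{-1/2}+\sqrt\delta)^2$ for $j=1,2$.
\end{itemize}

\begin{proof}[Proof of lemma \ref{l4}]
We may assume that $h$ is below a small constant depending on $K$, since otherwise the claim is trivial. All approximate minimizations below are over a fixed countable subset of $\mathcal F_K$ that is dense for the $L^1$ distance between distribution functions. As the members of $\mathcal F_K$ are uniformly Lipschitz, this subset is also dense for the supremum norm. Split the observations into two halves, each of size $n'\ge n/3$.

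\emph{Step 1: well-behaved residuals in each half.} Apply the first result above with $\delta=2p/n'\le6h$, obtaining weights $w_i$. Let $u_i^T$ be the rows of an orthonormal basis of the weighted column space, so that $\|u_i\|^2\le6h$. By the second result, there are $S_1,S_2$ with $\sum_{S_j}u_iu_i^T\succeq\mathrm{Id}/3$ for $j=1,2$. Label them so that $I=\{i\in S_1:w_i=1\}$ has at least $n'/4\ge n/12$ elements. For $i\in I$ and $j\in S_2$, put
\[
b_{ij}=u_i^T\Big(\sum_{l\in S_2}u_lu_l^T\Big)^{-1}u_jw_j,\qquad V_i=\sum_{j\in S_2}b_{ij}\epsilon_j,\qquad \tau_i=y_i-\sum_{j\in S_2}b_{ij}y_j .
\]
There is a vector $\theta$ with $w_jx_j^T\beta=u_j^T\theta$ for all $j$. Hence $\tau_i=\epsilon_i-V_i$, and $V=(V_i)$ is independent of $(\epsilon_i)_{i\in I}$. Also,
\begin{equation}\label{bb}
|b_{ij}|\le18h,\qquad\sum_jb_{ij}^2\le18h,\qquad\sum_ib_{ij}^2\le54h,\qquad\|(b_{ij})\|\le3 .
\end{equation}
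In particular $\EE V_i^4\le Ch^2$. For twice differentiable $q_i$, we claim that $\Psi=|I|^{-1}\sum_Iq_i(V_i)$ satisfies
\begin{equation}\label{ES}
\Var\,\Psi\le\frac Cn\left(\max_i\EE q_i'(V_i)^2+h^2\max_i\|q_i''\|_\infty^2\right).
\end{equation}
View $\Psi$ as a function of the errors. By \eqref{bb}, $|\partial_j^2\Psi|\le M:=Chn^{-1}\max\|q_i''\|_\infty$. Let $\Psi_j$ and $\Psi_j'$ be the values of $\Psi$ and $\partial_j\Psi$ at $\epsilon_j=0$. Then
\[
\EE(\Psi-\Psi_j)^2\le C\EE\Psi_j'^2+CM^2\le C\EE(\partial_j\Psi)^2+CM^2 .
\]
The Efron--Stein inequality gives $\Var\,\Psi\le C\EE\|\nabla\Psi\|^2+CnM^2$. Since $\|\nabla\Psi\|^2\le9|I|^{-2}\sum q_i'(V_i)^2$, the claim follows.

Let $\phi$ be the characteristic function of $F$, and let $\chi_i(t)=\prod_j\phi(-b_{ij}t)$ be that of $-V_i$. For another law $\wt F\in\mathcal F_K$, define $\wt\phi$ and $\wt\chi_i$ in the same way, and put $\mathcal D=\sup_{0<|t|\le1}|\phi(t)-\wt\phi(t)|/t^2<\infty$. By \eqref{bb},
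\begin{equation}\label{chi}
|\chi_i(t)-\wt\chi_i(t)|\le18h\mathcal Dt^2\qquad\text{for }|t|\le1/(18h).
\end{equation}

\emph{Step 2: a pilot estimator from the first half.} Let $\wh G$ be the empirical distribution function of the $\tau_i$, and put $G_F=\EE\wh G$. Conditioning on $V$ and using \eqref{ES} gives $\Var\,\wh G(x)\le C/n$. Thus $\EE|\wh G(x)-G_F(x)|\le C\min(n^{-1/2},x^{-4})$, and $\EE\|\wh G-G_F\|_1\le Cn^{-3/8}$. Choose $\wt F$ to minimize $\|G_{\wt F}-\wh G\|_1$ up to $1/n$. Then $\delta=\|G_F-G_{\wt F}\|_1+1/n$ has $\EE\delta\le Cn^{-3/8}$.

Let $\chi,\wt\chi$ be the averages of $\chi_i,\wt\chi_i$ over $I$. The function $\Xi=\phi\chi-\wt\phi\wt\chi$ is the difference of the characteristic functions of $G_F$ and $G_{\wt F}$, so $|\Xi(t)|\le\delta|t|$. Both laws are centered and have bounded third moments, so $\Xi(t)/t^2=\Xi''(0)/2+O(|t|)$. Use the first bound for $|t|\ge\sqrt\delta$, and compare with $t=\sqrt\delta$ otherwise. This gives $|\Xi(t)|\le C\sqrt\delta\,t^2$ for all $t$.

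For $|t|\le1$ we have $|\chi(t)|\ge1-9\sigma^2h\ge1/2$ and $(\phi-\wt\phi)\chi=\Xi-\wt\phi(\chi-\wt\chi)$. By \eqref{chi}, $\mathcal D/2\le C\sqrt\delta+18h\mathcal D$. As $h$ is small, $\mathcal D\le C\sqrt\delta$, and so
\begin{equation}\label{D}
\EE\mathcal D^{1/4}\le Cn^{-3/64}.
\end{equation}

\emph{Step 3: deconvolution in the second half.} From now on $I,b_{ij},\tau_i,\chi_i,\wt\chi_i$ refer to the second half, and we condition on the first. Put
\[
\Omega=\frac{\min\{\sqrt{h^{-1}\log n},\ h^{-1}\}}{100K^{1/4}},\qquad\Lambda=n^{1/50}.
\]
Then $\Omega^{-2}\le C(h/\log n+h^2)\le Ch$ and $18h\Omega\le1$. For $|t|\le\Omega$,
\[
|\wt\phi(b_{ij}t)|\ge1-\sqrt Kb_{ij}^2t^2/2\ge\exp(-\sqrt Kb_{ij}^2t^2),
\]
and hence $|\wt\chi_i(t)|\ge n^{-0.0018}$. For $l\le4$, the $l$th derivatives of $\chi_i(\Omega\,\cdot)$ and $\wt\chi_i(\Omega\,\cdot)$ are at most $C(h\Omega^2)^{l/2}\le C\log^{l/2}n$.

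Fix a smooth even function $k$, supported in $[-1,1]$ and equal to $1$ near $0$. Define a real kernel $\mathcal K_i$ by $\int e^{\mathrm itu}\mathcal K_i(u)du=k(t/\Omega)/\wt\chi_i(t)$. The function $k(\cdot)/\wt\chi_i(\Omega\,\cdot)$ and its first four derivatives are bounded by $Cn^{0.009}\log^2n$. Four integrations by parts give
\begin{equation}\label{ker}
\int\mathcal K_i=1,\qquad|\mathcal K_i(u)|+\Omega^{-1}|\mathcal K_i'(u)|\le C\Lambda\Omega(1+\Omega|u|)^{-4}.
\end{equation}
Our preliminary estimator is $F^\circ(x)=|I|^{-1}\sum_I\int_{-\infty}^{x-\tau_i}\mathcal K_i(u)du$.

\emph{Step 4: the bias.} We have $\EE F^\circ=|I|^{-1}\sum_I\mathcal N_i*F$, where $\mathcal N_i$ has Fourier transform $k(t/\Omega)\chi_i(t)/\wt\chi_i(t)$. Since $\int\mathcal N_i=1$ and $\int u\mathcal N_i(u)du=0$, Taylor's theorem gives $\|\mathcal N_i*F-F\|_\infty\le K\int u^2|\mathcal N_i(u)|du$.

Write $\mathcal N_i=\mathcal N^0+\mathcal N_i^1$, where $\mathcal N^0$ has transform $k(t/\Omega)$. Then $\int u^2|\mathcal N^0|=C\Omega^{-2}$. As a function of $t/\Omega$, the transform of $\mathcal N_i^1$ is bounded by $C\Lambda\mathcal D$, by \eqref{chi}, and its fourth derivative is bounded by $C\Lambda$. Therefore $|\mathcal N_i^1(u)|\le C\Lambda\Omega\min(\mathcal D,|\Omega u|^{-4})$, and
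\[
\|\EE F^\circ-F\|_\infty\le C\Omega^{-2}(1+\Lambda\mathcal D^{1/4}).
\]
By \eqref{D} and $1/50<3/64$, the expectation of this bound over the first half is at most $C(h/\log n+h^2)$.

\emph{Step 5: the random error.} Let $J=[-n^{1/8},n^{1/8}]$, and let $\mathcal G$ be a grid in $J$ of mesh $n^{-1/2}$. Let $F_I$ be the empirical distribution function of $(\epsilon_i)_{i\in I}$, and put
\[
\zeta_i(x)=\int_{-\infty}^{x-\tau_i}\mathcal K_i-\one_{\epsilon_i\le x},\qquad F_i=\mathcal K_i*F,\qquad\bar V=|I|^{-1}\sum_IV_i .
\]
Then
\begin{equation}\label{four}
F^\circ-\EE F^\circ=(F_I-F)+f\bar V+\frac1{|I|}\sum_I\{\zeta_i-\EE(\zeta_i|V)\}+Y,
\end{equation}
where $Y(x)=|I|^{-1}\sum_I\{q_i(V_i)-\EE q_i(V_i)\}$ with $q_i(v)=F_i(x+v)-f(x)v$. The first two terms have expected supremum at most $Cn^{-1/2}$, by the Dvoretzky--Kiefer--Wolfowitz inequality and \eqref{bb}.

Given $V$, the $\zeta_i(x)$ are independent. By \eqref{ker}, they are bounded by $C\Lambda$, and $\EE(\zeta_i(x)^2|V)\le C(\Lambda^2/\Omega+|V_i|)$. The maximal form of Bernstein's inequality bounds the expected maximum of the third term over $\mathcal G$ by $C\Lambda h^{1/4}n^{-1/2}\log n$.

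For the last term, \eqref{ker} gives $|q_i'(v)|\le C\Lambda(|v|+1/\Omega)$ and $|q_i''|\le C\Lambda$. So $\EE Y(x)^2\le C\Lambda^2h/n$ by \eqref{ES}. The derivative $Y'(x)$ has the same form, with $q_i(v)=F_i'(x+v)-f'(x)v$. For this choice $|q_i'|\le C\Lambda$ and $|q_i''|\le\|\mathcal K_i'\|_1\|f'\|_\infty\le C\Lambda\Omega$. As $h\Omega\le1$, we get $\EE Y'(x)^2\le C\Lambda^2/n$. From $\sup_JY^2\le\int_JY^2+2\int_J|YY'|$ it follows that
\[
\EE\sup_J|Y|\le C\Lambda n^{1/16}h^{1/4}n^{-1/2}.
\]
Now $h^{1/4}n^{-1/2}\le n^{-1/8}(h+n^{-1/2})$ and $1/50+1/16<1/8$. Hence the last two terms of \eqref{four} contribute at most $C(h+n^{-1/2})/\log n$.

Together with step 4, this bounds $\EE\max_{\mathcal G}|F^\circ-F|$ by the rate in the lemma. Choose $\check F$ to minimize $\max_{\mathcal G}|\check F-F^\circ|$ up to $1/n$. Members of $\mathcal F_K$ are $\sqrt K$-Lipschitz and put mass at most $Kn^{-1/2}$ outside $J$. Therefore $\|\check F-F\|_\infty\le2\max_{\mathcal G}|F^\circ-F|+Cn^{-1/2}$.
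\end{proof}

\begin{proof}[Proof of theorem \ref{t4}(a)]
Put $\mathcal E=2\|\check F-F\|_\infty+K\Delta^2$. By lemma \ref{l4} and Markov's inequality, $\PP(\mathcal E\le\delta_n)\ge1-\gamma$, where $\delta_n=C\gamma^{-1}(n^{-1/2}+h_f+h/\log n+h^2)$ and $C\ge1$. If $\delta_n\ge\alpha$, take $\Gamma=\R$.

Otherwise, let $[L,U]$ be a shortest interval with $\check F(U)-\check F(L)=1-\alpha+\delta_n$, and take $\Gamma=x_f^T\wh\beta+[L,U]$. A shortest interval has the largest mass among its translates. So $t\mapsto\check F(U+t)-\check F(L+t)$ has derivative zero at $0$, and its second derivative is bounded by $2K$. Since $\cov(\Gamma)=F(U+\Delta)-F(L+\Delta)$, we obtain $|\cov(\Gamma)-(1-\alpha+\delta_n)|\le\mathcal E$. The claim follows.
\end{proof}

\section{Proofs of theorem \ref{t4}(b) and corollary \ref{c1}}\label{Dapp}
Constants in this appendix depend only on $\alpha$. We use two base densities $g$, namely $\varphi$ and
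\[
g_0(x)\propto\int_{|x|}^\infty t\left(\frac{\sin t}t\right)^8dt .
\]
Both are smooth, even, positive and strictly decreasing in $|x|$. Both have a finite fourth moment, and bounded integrable first and second derivatives. Since $g_0'(x)$ is a multiple of $x(\sin x/x)^8$, the Fourier transform of $g_0$ vanishes outside $(-8,8)$.

Define $c_g$ by $\int_{-c_g}^{c_g}g=1-\alpha$, and put $\lambda=\pi/(2c_g)$. For $\Omega\ge\max(9,\lambda)$, $0<\xi\le1/\Omega$ and $\theta_j=2\pi j/5$, put
\begin{equation}\label{five}
f_j(x)=g(x)\{1+\xi\cos(\Omega x+\theta_j)+\xi\cos((2\Omega+\lambda)x+2\theta_j)\},\qquad j=0,\dots,4 .
\end{equation}
Then $0<f_j\le2g$ and $|f_j'|\le2|g'|+4g$. When $g=g_0$, the $f_j$ are densities with mean zero. They belong to $\mathcal F_{K_0}$ for an absolute constant $K_0$.

\begin{lemma}\label{l5}
There are $\Omega_0$ and $c_2>0$ such that, for $\Omega\ge\Omega_0$ and every interval $J$,
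\[
\max_j\left|\int_Jf_j-(1-\alpha)\right|\ge c_2\xi/\Omega .
\]
\end{lemma}
\begin{proof}
Let $J$ have endpoints $-\infty\le L\le U\le\infty$. Put $e_0=\int_Jg-(1-\alpha)$, $e_1=\int_Jge^{\mathrm i\Omega x}$ and $e_2=\int_Jge^{\mathrm i(2\Omega+\lambda)x}$. The mean over $j$ of the squared deviations is $e_0^2+\xi^2(|e_1|^2+|e_2|^2)/2$. Two integrations by parts give $|e_1|+|e_2|\ge\Theta/(3\Omega)-C/\Omega^2$, where
\[
\Theta=\min_{|w|=1}\left\{|g(U)w-g(L)|+|g(U)w^2e^{\mathrm i\lambda(U-L)}-g(L)|\right\}.
\]
If an endpoint is infinite, we read this as $\Theta=2\max\{g(L),g(U)\}$. The function $|e_0|+\Theta$ is continuous on the compact set of pairs $(L,U)$.

It has no zero there. At a zero we would have $g(L)=g(U)$ and $e_0=0$, which force $U=-L=c_g$. Then $w=1$ and $e^{\mathrm i\lambda(U-L)}=-1$, so $\Theta>0$. Thus $|e_0|+\Theta$ is bounded below by a positive constant, and the lemma follows for large $\Omega_0$.
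\end{proof}

We use the following testing argument. Suppose that at most five laws $P_j$ of the data, possibly mixtures over $\beta$, are within total variation distance $1/10$ of $P_0$. Suppose also that every interval has coverage error at least $s$ under one of the corresponding laws of $y_f$. The events $E_j$ that $\Gamma$ has error at least $s$ under the $j$th law then cover the sample space. Hence $\sum_jP_j(E_j)\ge6/10$, and some $P_j(E_j)$ exceeds $1/10$. It suffices to treat each of the four terms in \eqref{rate} separately.

\emph{The term $n^{-1/2}$.} Take any design, $\beta=0$, $g=g_0$, $\Omega=\Omega_0$ and $\xi=1/(40\Omega_0\sqrt n)$. The $\chi^2$ divergence of $f_j^{\otimes n}$ from $g^{\otimes n}$ is at most $e^{4n\xi^2}-1\le e^{1/400}-1$. So the five laws are within $1/10$ of each other, and lemma \ref{l5} gives $s\ge n^{-1/2}/C$.

\emph{The term $h_f$.} Take any design with $h_f>0$, standard normal errors and $\beta_t=t(X^TX)^{-1}x_f/h_f$. Then $x_f^T\beta_t=t$ and $\|X\beta_t\|=|t|/\sqrt{h_f}$. For $|t|\le\sqrt{h_f}/4$, the law of $y$ is within $1/10$ of its law at $t=0$. The coverage of $[L,U]$ is $q(t)=\Phi(U-t)-\Phi(L-t)$.

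The equations $q'(0)=q''(0)=0$ force $L=U$ or two infinite endpoints, and then $q(0)\in\{0,1\}$. By compactness, $|q(0)-(1-\alpha)|+|q'(0)|+|q''(0)|\ge1/C$. As $|q'''|\le C$, first and second differences show that
\[
\max_{t\in\{0,\pm t_0\}}|q(t)-(1-\alpha)|\ge t_0^2/C
\]
for all $t_0$ below a constant $t_*$. The choice $t_0=\min(\sqrt{h_f}/4,t_*)$ gives $s\ge\min(1,h_f)/C$.

\emph{Reduction for the last two terms.} We may assume that $n$ is large and $p\ge\sqrt n$, since otherwise the term $n^{-1/2}$ suffices. Let $\mathcal L\subset\R^n$ be a subspace of dimension $d=p-1$, with orthogonal projection $\Pi$, and put $\Pi^\perp=\mathrm{Id}-\Pi$. Let $X$ have orthonormal columns, the first $d$ of which span $\mathcal L$, and take $x_f=(0,\dots,0,\sqrt\ell)^T$. Then $h_f=\ell$.

Set $\beta_p=0$, so that $y_f=\varepsilon$, and draw $\beta_1,\dots,\beta_d$ independently from $N(0,M^2)$. The total variation distance between the laws of $y$ and $X\beta+\Pi^\perp\epsilon$ is at most $\EE\|\Pi\epsilon\|/M$, which tends to zero as $M\to\infty$. So it is enough that the five laws of $\Pi^\perp\epsilon$ be within $1/20$ of each other. With $\mathcal Z=\{0,\pm\Omega,\pm(2\Omega+\lambda)\}$,
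\begin{equation}\label{prod}
\prod_{i=1}^n\frac{f_j(\epsilon_i)}{g(\epsilon_i)}=\sum_{k\in\mathcal Z^n}(\xi/2)^{\|k\|_0}e^{\mathrm i\theta_j\sum_in(k_i)}e^{\mathrm ik^T\epsilon}.
\end{equation}
Here $\|k\|_0$ counts the nonzero coordinates, and $n(k_i)\in\{0,\pm1,\pm2\}$ is the coefficient of $\Omega$ in $k_i$.

\emph{The term $h^2$.} We use a gap in the spectrum, a known source of non-uniqueness in recovering a function from its higher correlations; see Jaming and Kolountzakis \cite{JK}. Partition the observations into $d$ groups of size at most $m=\lceil n/d\rceil\le3/h$, and let their indicators span $\mathcal L$. Take $g=g_0$, $\Omega=\max\{\Omega_0,m(9+\lambda)\}$ and $\xi=1/\Omega$.

The law of $\Pi^\perp\epsilon$ is determined by $\EE e^{\mathrm it^T\epsilon}$ for vectors $t$ that sum to zero in each group. Compute this expectation from \eqref{prod}. The term indexed by $k$ vanishes unless $|t_i+k_i|<8$ for all $i$. Summing over a group then gives $\Omega|\sum n(k_i)|\le m(8+\lambda)<\Omega$, so $\sum n(k_i)=0$ in every group. The phase $\theta_j$ disappears, and the five laws of $\Pi^\perp\epsilon$ are identical. Lemma \ref{l5} gives $s=c_2\Omega^{-2}\ge h^2/C$.

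\emph{The term $h/\log n$.} The argument resembles the Gaussian smoothing of lattices in Micciancio and Regev \cite{MR}. Take $g=\varphi$, $\Omega^2=16(n/d)\log n$ and $\xi=1/\Omega$. Now $f_j$ has mass $1+O(n^{-8})$ and first moment $O(n^{-8})$. Normalizing and centering it gives a member of $\mathcal F_{K_0}$, after increasing $K_0$ if necessary. This changes $f_j$ by $O(n^{-8})$ and $f_j^{\otimes n}$ by $O(n^{-7})$ in $L^1$. These changes are negligible, so we work with \eqref{five}.

Under standard normal errors, $\Pi\epsilon$ and $\Pi^\perp\epsilon$ are independent. The likelihood ratio $\mathcal R_j$ of $\Pi^\perp\epsilon$ is therefore obtained from \eqref{prod} by replacing $e^{\mathrm ik^T\epsilon}$ with $e^{-\|\Pi k\|^2/2}e^{\mathrm ik^T\Pi^\perp\epsilon}$. Hence, under normal errors,
\[
\EE|\mathcal R_j-1|^2\le\sum_{k,l\ne0}(\xi/2)^{\|k\|_0+\|l\|_0}\exp\left\{-\tfrac12\left(\|\Pi k\|^2+\|\Pi l\|^2+\|\Pi^\perp(k-l)\|^2\right)\right\}.
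\]
Put $m_k=(\xi/2)^{\|k\|_0}e^{-\|\Pi k\|^2/4}$. Since $\|\Pi(k-l)\|^2\le2\|\Pi k\|^2+2\|\Pi l\|^2$, each summand is at most $m_km_le^{-\|k-l\|^2/8}$. Distinct points of $\mathcal Z$ are at least $\Omega$ apart, and $e^{-\Omega^2/8}\le n^{-2}$. Using $2m_km_l\le m_k^2+m_l^2$, we obtain
\[
\EE|\mathcal R_j-1|^2\le(1+4n^{-2})^n\sum_{k\ne0}m_k^2 .
\]
Now choose $\mathcal L$ uniformly at random. For fixed $k\neq0$, the probability that $\|\Pi k\|^2\le d\|k\|^2/(2n)$ is at most $\exp\{\frac d2(\frac12-\log2)\}\le e^{-d/11}$; see Dasgupta and Gupta \cite[lemma 2.2]{DG}. Outside this event, $e^{-\|\Pi k\|^2/2}\le n^{-4\|k\|_0}$. The mean of $\sum_{k\neq0}m_k^2$ over $\mathcal L$ is thus at most
\[
\{(1+\xi^2n^{-4})^n-1\}+e^{-d/11}(1+\xi^2)^n .
\]
This tends to zero, because $n\xi^2=d/(16\log n)$ and $d\ge\sqrt n-1$. For large $n$, some $\mathcal L$ therefore puts the five laws of $\Pi^\perp\epsilon$ within $1/20$ of each other. Lemma \ref{l5} gives $s\ge c_2\Omega^{-2}/2\ge h/(C\log n)$. This completes the proof of theorem \ref{t4}(b).

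\begin{proof}[Proof of corollary \ref{c1}]
Part (a) follows from the argument for the term $h_f$, which holds for every design. For part (b), pass to a subsequence on which $p/n$ is bounded below, and use the one-way layout with $\ell=1/n$. The group size $m$ is bounded, so a single $\Omega$ works along the whole subsequence. The five laws \eqref{five} are then fixed and satisfy assumption 1. For one of them, infinitely often, some $\beta$ gives a coverage error of at least $c_2\Omega^{-2}$ with probability at least $1/10$.
\end{proof}

\end{document}
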